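\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}_+}
\newcommand{\clB}{\overline{B}}
\newcommand{\capB}{\operatorname{cap}_{B^s_2}}
\DeclareMathOperator{\CapR}{Cap}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{An explicit barrier and the Wiener criterion\\ for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract.}
We give a short direct proof of the Wiener criterion for $(-\Delta)^su=0$,
$0<s<1$, in general open sets, in the form with a Besov condenser capacity
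due to J.~Bj\"orn. The main step is a closed formula for a barrier, whose
size is that of an explicit product. The measures in this formula come from
the Hahn--Banach theorem. No balayage, Harnack inequality, trace theorem or
earlier Wiener criterion is used. The same barrier gives an exponential
boundary estimate.}

\section{Introduction}

Let $n\ge2$ and $0<s<1$, and let $\Om\subset\R^n$ be an open set, bounded or
not, with complement $F=\R^n\setminus\Om$. We keep the setting of
Bj\"orn~\cite{Bj}, where $F$ has positive Besov capacity, although our
arguments do not use this assumption.

We are concerned with the equation
\begin{equation}\label{eq-frac}
(-\Delta)^su(x):=C_{n,s}\,\mathrm{p.v.}\int_{\R^n}
\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy=0\quad\text{in }\Om,
\end{equation}
with continuous data $f$ that are prescribed on $F$ and vanish outside a
bounded set. A point $x_0\in\partial\Om$ is \emph{regular} if, for all such
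$f$, the Perron solution tends to $f(x_0)$ at $x_0$, see
Definition~\ref{def-reg}. Put
\[
\E(v,w)=\int_{\R^n}\int_{\R^n}
\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{n+2s}}\,dx\,dy.
\]
The \emph{Besov condenser capacity} of a compact subset $K$ of an open ball
$B$ is
\[
\capB(K,B)=\inf\{\E(v,v):v\in C_0^\infty(B),\ v\ge1\text{ on }K\}.
\]
With $F_r=F\cap\overline{B(x_0,r)}$, we write
\[
W(\rho,R)=\int_\rho^R\frac{\capB(F_r,B(x_0,2r))}{r^{n-2s}}\,\frac{dr}{r}.
\]
Our purpose is to give a simple proof of the following result, which is
Theorem~1.1 in~\cite{Bj}.

\begin{thm}[Wiener criterion]\label{thm-main}
The point $x_0\in\partial\Om$ is regular for~\eqref{eq-frac} if and only if
$W(0,1)=\infty$.
\end{thm}

The proof is completed in Section~\ref{sect-reg}. It passes through the decay
estimate
\begin{equation}\label{eq-decay-intro}
|u(x)-f(x_0)|\le\sup_{F_R}|f-f(x_0)|
+10\Bigl(\sup_F|f|\Bigr)e^{-cW(|x-x_0|,R)}
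\end{equation}
for $x\in\Om\cap B(x_0,R)$, where $c=c(n,s)>0$, see
Proposition~\ref{prop-decay}. Estimates of this kind go back to
Maz'ya~\cite{Maz}. The one in~\cite{Bj} has no numerical factor in front of
the exponential.

In~\cite{Bj}, the Perron solution is defined through the extension of
Caffarelli--Silvestre~\cite{CS}. This is the equation
\begin{equation}\label{eq-ext}
\Div(|t|^{1-2s}\nabla U(x,t))=0\quad\text{in }
G:=\R^{n+1}\setminus(F\times\{0\}).
\end{equation}
We use the same definition, and thereby also recover Theorem~1.2
in~\cite{Bj} with no extra work.

\begin{thm}\label{thm-equiv}
Regularity of $x_0\in\partial\Om$ for~\eqref{eq-frac} is equivalent to
regularity of $(x_0,0)\in\partial G$ for~\eqref{eq-ext}.
\end{thm}

We know of three earlier routes to the fractional Wiener criterion.
Bj\"orn~\cite{Bj} combines Theorem~\ref{thm-equiv} and a trace theorem with
the Wiener criterion for weighted equations, see
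Fabes--Jerison--Kenig~\cite{FJK} and
Heinonen--Kilpel\"ainen--Martio~\cite{HKM}.
Landkof~\cite[Theorem~5.2]{La} and
Bliedtner--Hansen~\cite[Corollary~V.4.17]{BH} obtain a criterion with Riesz
capacities within the theory of equilibrium measures and balayage. To reach
Theorem~\ref{thm-main} from there, one must still compare the capacities and
the notions of regularity. Kim--Lee--Lee~\cite{KLL} treat a large class of
nonlinear operators in bounded sets by Moser iteration and Wolff potential
estimates, and Bj\"orn--Bj\"orn--Kim~\cite{BBK} carry their result over to
Perron solutions.

For $s=1$, a short proof was recently given by S.~Kim~\cite{Kim}. Starting
from the classical theory of reduced functions, he iterates a comparison on
shrinking balls. For nonlocal equations such an iteration produces tail
terms, which are handled in Kim--Lee--Weidner~\cite{KLW} by a separate
iteration lemma.

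Our proof replaces the iteration by a formula. Let $U_j$ be the Riesz
potential of a measure on the part of $F$ in the $j$th dyadic shell around
$x_0$. Assume only that $U_j\le1$, and let $a_j=U_j(x_0)$. We show that, for
a small fixed $\eps>0$, the function
\begin{equation}\label{eq-b-intro}
b=1-\eps\sum_{j\ge0}\la_jU_j,\qquad\text{where }
\la_j=\prod_{0\le i<j}(1-\eps a_i),
\end{equation}
lies between $\frac12\la_m$ and $\frac32\la_m$ on the $m$th shell. It is
therefore a barrier precisely when $\sum_ja_j=\infty$. Since we never need
$U_j$ to equal $1$ anywhere, exceptional sets and the theory of equilibrium
potentials play no role. Suitable measures are supplied by the Hahn--Banach
theorem.

Apart from basic real and functional analysis, we quote just two facts. One
is that the Riesz kernel is the fundamental solution,
see~\eqref{eq-fund}. The other is that the lower Perron solution does not
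exceed the upper one, see~\eqref{eq-comp}. Everything else is proved here,
including the comparison of the capacities.

Several of the ideas are old. Dyadic shells and sums of their potentials go
back to Wiener~\cite{Wi}, and so does, as Kim~\cite{Kim} points out, the
multiplicative form of the estimate. Our proof of necessity is a finite
version of the classical summation argument. Lemma~\ref{lem-HB} is a case of
the minimax duality for capacities, cf.\ Fuglede~\cite{Fu}.
Lemma~\ref{lem-cap} is a known type of comparison, which we prove by a
standard truncation and the nonlocal Picone identity, cf.\
Brasco--Franzina~\cite{BF}. The contribution of this note is the
barrier~\eqref{eq-b-intro} with its two-sided bound, which we have not found
in the literature, and the elementary proof that it makes possible.

\section{Riesz potentials and capacities}\label{sect-cap}

From now on $x_0=0$, $B_r=B(0,r)\subset\R^n$ and $\beta=n-2s>0$. We identify
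$\R^n$ with $\R^n\times\{0\}\subset\R^{n+1}$. The constants $C$, and those
implicit in $\lesssim$ and $\simeq$, depend only on $n$ and $s$.

The \emph{Riesz potential} of a finite positive measure $\nu$ on $\R^n$ is
\[
I\nu(z)=\int_{\R^n}|z-y|^{-\beta}\,d\nu(y),\qquad z\in\R^{n+1}.
\]
Let $\D$ be the set of nonnegative functions in $C_0^\infty(\R^n)$. For
$g\in\D$, the potential $Ig:=I(g\,dx)$ is smooth on $\R^n$, has bounded
derivatives there and tends to $0$ at infinity. It is positive unless $g=0$.
Moreover, $(-\Delta)^sIg$ is a fixed positive multiple of $g$, see e.g.\
Bucur~\cite[Section~2]{Bu}. In weak form, with $\kappa=\kappa(n,s)>0$,
\begin{equation}\label{eq-fund}
\E(Ig,v)=\kappa\int_{\R^n}gv\,dx\quad\text{for all }v\in C_0^\infty(\R^n).
\end{equation}
We also note that
\begin{equation}\label{eq-mean}
\frac1{|B_\rho|}\int_{B_\rho}Ig\,dx\lesssim
\int_{\R^n}\frac{g(y)}{\max\{\rho,|y|\}^{\beta}}\,dy.
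\end{equation}
Indeed, if $|y|\ge2\rho$ then $|x-y|\ge\frac12|y|$ for $x\in B_\rho$.
Otherwise $B_\rho\subset B(y,3\rho)$, and the mean of $|x-y|^{-\beta}$ over
$B_\rho$ is at most $C\rho^{-\beta}$.

\begin{deff}
For a compact set $K\subset\R^n$, let
\[
\CapR(K)=\inf\biggl\{\int_{\R^n}g\,dx:g\in\D,\ Ig\ge1\text{ on }K\biggr\}.
\]
\end{deff}

This set function is clearly finite, monotone and finitely subadditive.
Replacing $g(x)$ by $r^{-2s}g(x/r)$ shows that $\CapR(rK)=r^\beta\CapR(K)$.
In particular, $\CapR(\clB_r)\lesssim r^\beta$.

\begin{lem}\label{lem-HB}
Every compact $K\subset\R^n$ carries a positive measure $\nu$ such that
$\nu(K)=\CapR(K)$ and $I\nu\le1$ everywhere in $\R^{n+1}$.
\end{lem}

\begin{proof}
We may assume that $K\ne\varnothing$. The functional
\[
p(\psi)=\inf\biggl\{\int_{\R^n}g\,dx:g\in\D,\ Ig\ge\psi\text{ on }K\biggr\}
\]
is finite and sublinear on $C(K)$. By the Hahn--Banach theorem, there is a
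linear functional $L\le p$ with $L(1)=p(1)=\CapR(K)$. If $\psi\le0$, then
$L(\psi)\le p(\psi)=0$. Hence $L$ is given by a positive measure $\nu$ on
$K$. For all $g\in\D$,
\[
\int_{\R^n}g\,I\nu\,dx=\int_KIg\,d\nu\le p(Ig)\le\int_{\R^n}g\,dx.
\]
The set $\{x\in\R^n:I\nu(x)>1\}$ is open by Fatou's lemma, so it must be
empty. Finally, $I\nu(x,t)\le I\nu(x,0)$.
\end{proof}

\begin{lem}\label{lem-cap}
If $K\subset\clB_r$ is compact, then $\CapR(K)\simeq\capB(K,B_{2r})$.
\end{lem}

\begin{proof}
Both sides scale like $r^\beta$, so let $r=1$.

To prove $\lesssim$, assume that $\CapR(K)>0$ and let $v$ be admissible for
$\capB(K,B_2)$. Let $g\in\D$ be a mollification of the measure $\nu$ from
Lemma~\ref{lem-HB}. Then $w=Ig$ is a mollification of $I\nu$, so $0<w\le1$
in $\R^n$. By~\eqref{eq-fund} and the identity
\[
(w(x)-w(y))\biggl(\frac{v(x)^2}{w(x)}-\frac{v(y)^2}{w(y)}\biggr)
=(v(x)-v(y))^2-w(x)w(y)\biggl(\frac{v(x)}{w(x)}-\frac{v(y)}{w(y)}\biggr)^2,
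\]
we have
\[
\kappa\int_{\R^n}gv^2\,dx\le\kappa\int_{\R^n}g\frac{v^2}{w}\,dx
=\E\Bigl(w,\frac{v^2}{w}\Bigr)\le\E(v,v).
\]
As the mollification parameter tends to $0$, the left-hand side tends to
$\kappa\int v^2\,d\nu\ge\kappa\CapR(K)$.

To prove $\gtrsim$, let $g\in\D$ be such that $w=Ig\ge1$ on $K$. Fix a
smooth $T$ with $0\le T'\le3$, $T=0$ on $(-\infty,\frac12]$ and $T=1$ on
$[1,\infty)$. Then $h=T\circ w$ belongs to $C_0^\infty(\R^n)$, equals $1$ on
$K$ and satisfies $h^2\le2w$. Since $0\le T'\le3$, we get
from~\eqref{eq-fund} and~\eqref{eq-mean} that
\[
\E(h,h)\le3\E(w,h)\le3\kappa\int_{\R^n}g\,dx
\quad\text{and}\quad
\int_{B_2}h^2\,dx\lesssim\int_{\R^n}g\,dx.
\]
Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $\clB_1$.
The function $v=\eta h$ is admissible for $\capB(K,B_2)$, and
\[
|v(x)-v(y)|\le|h(x)-h(y)|+Ch(x)\min\{1,|x-y|\}.
\]
By symmetry, the integral defining $\E(v,v)$ is at most twice its part with
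$x\in B_2$. Hence
\[
\E(v,v)\lesssim\E(h,h)+\int_{B_2}h^2\,dx\lesssim\int_{\R^n}g\,dx.\qedhere
\]
\end{proof}

In particular, $\capB(F_r,B_{2r})\lesssim r^\beta$, so the finiteness of
$W(0,R)$ does not depend on $R$. Given $R>0$, we put
\begin{equation}\label{eq-shells}
r_j=2^{-j}R,\quad K_j=\{x\in F:r_{j+1}\le|x|\le r_j\},\quad
\gamma_j=\frac{\CapR(K_j)}{r_j^\beta},\qquad j\in\mathbf{Z}.
\end{equation}

\begin{lem}\label{lem-sum}
For all integers $m\ge0$,
\[
\gamma_m\lesssim W(r_m,r_{m-1})\quad\text{and}\quad
W(r_{m+1},R)\lesssim1+\sum_{0\le j<m}\gamma_j.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem-cap}, we can replace $\capB(F_r,B_{2r})$ by $\CapR(F_r)$
in $W$. The first inequality holds since $K_m\subset F_r$ for $r\ge r_m$. If
$0\le i\le m$ and $r\le r_i$, then $F_r$ is covered by $\clB_{r_m}$ and the
sets $K_j$ with $i\le j<m$. Subadditivity gives
\[
W(r_{i+1},r_i)\lesssim2^{(i-m)\beta}+\sum_{i\le j<m}2^{(i-j)\beta}\gamma_j.
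\]
Summing over $i=0,\dots,m$ proves the second inequality.
\end{proof}

\section{Perron solutions, the barrier and regular points}\label{sect-reg}

We first recall the definitions used in~\cite[Section~3]{Bj}. Note that
$\partial G=F$. Let $f\in C(F\cup\{\infty\})$. An \emph{upper function} for
$f$ is a lower semicontinuously regularized weak supersolution $v$
of~\eqref{eq-ext} in $G$ which is bounded from below and satisfies
\[
\liminf_{G\ni z\to\zeta}v(z)\ge f(\zeta)
\quad\text{for all }\zeta\in F\cup\{\infty\}.
\]
All the upper functions we construct are smooth in $G$. The \emph{Perron
solution} $P_Gf$ is the pointwise infimum of all upper functions. The
comparison principle gives
\begin{equation}\label{eq-comp}
-P_G(-f)\le P_Gf,
\end{equation}
see~\cite[p.~133 and Chapter~9]{HKM}. (In the setting of~\cite{Bj} equality
holds, but we do not need this.)

If $f\in C(F)$ vanishes outside a bounded set, we let $f(\infty)=0$. The
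Perron solution of~\eqref{eq-frac} with data $f$ is then $u=(P_Gf)|_\Om$.

\begin{deff}\label{def-reg}
The point $0\in\partial\Om$ is \emph{regular for~\eqref{eq-frac}} if
$u(x)\to f(0)$ as $\Om\ni x\to0$, whenever $f\in C(F)$ vanishes outside a
bounded set. It is \emph{regular for~\eqref{eq-ext}} if $P_Gf(z)\to f(0)$ as
$G\ni z\to0$, whenever $f\in C(F\cup\{\infty\})$.
\end{deff}

The next lemma is all that we need to know about equation~\eqref{eq-ext}.

\begin{lem}\label{lem-upper}
\textup{(a)} If $\sigma$ is a finite positive measure with compact support in
$F$, then $I\sigma$ is a smooth solution of~\eqref{eq-ext} in $G$.

\textup{(b)} If $f\in C(F)$ vanishes outside a bounded set, $g\in\D$ and
$f\le Ig$ on $F$, then $P_Gf\le Ig$ in $G$.
\end{lem}

\begin{proof}
For $\tau\ge0$ let $k_\tau(z)=(|z|^2+\tau^2)^{-\beta/2}$. Differentiation
shows that for $z=(x,t)$ with $t\ne0$,
\[
\Div(|t|^{1-2s}\nabla k_\tau(z))
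=-\beta(\beta+2)\tau^2|t|^{1-2s}(|z|^2+\tau^2)^{-\beta/2-2}.
\]
If $U$ is smooth and even in $t$, then
$|t|^{1-2s}\partial_tU=O(|t|^{2-2s})$ locally. So an integration by parts
leaves no boundary term on $\{t=0\}$, and $U$ is a weak (super)solution as
soon as it is a pointwise one for $t\ne0$. With $\tau=0$ this proves~(a).

For $\tau>0$ it shows that $w_\tau(z)=\int k_\tau(z-y)g(y)\,dy$ is a smooth
nonnegative supersolution in $\R^{n+1}$. As $\tau\searrow0$, these functions
increase to $Ig$, uniformly on the support of $f$ by Dini's theorem. Given
$\delta>0$, the function $w_\tau+\delta$ is thus an upper function for $f$
when $\tau$ is small. Hence $P_Gf\le Ig+\delta$, which proves~(b).
\end{proof}

We now construct the barrier. Fix $R>0$ and recall~\eqref{eq-shells}. For
$j\ge0$, let $\nu_j$ be the measure on $K_j$ given by Lemma~\ref{lem-HB}, and
put $U_j=I\nu_j$ and $a_j=U_j(0)$. Since $|y|\le r_j$ on $K_j$, we have
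$\gamma_j\le a_j\le1$. For $0<\eps\le\frac13$, define
\[
\la_m=\prod_{0\le j<m}(1-\eps a_j),\quad m\in\mathbf{Z},
\qquad\text{and}\qquad
b=1-\eps\sum_{j\ge0}\la_jU_j,
\]
where $\la_m=1$ for $m\le0$. As $\nu_j(K_j)\le r_j^\beta$, the measure
$\sigma=\eps\sum_j\la_j\nu_j$ on $F_R$ is finite. By
Lemma~\ref{lem-upper}\,(a), $b=1-I\sigma$ is a solution in $G$.

\begin{prop}\label{prop-barrier}
For a suitable $\eps=\eps(n,s)$, all $m\in\mathbf{Z}$ and all
$z\in\R^{n+1}$ with $r_{m+1}<|z|\le r_m$,
\[
\tfrac12\la_m\le b(z)\le\tfrac32\la_m.
\]
\end{prop}

\begin{proof}
Throughout the proof, $j\ge0$. We claim that
\begin{equation}\label{eq-two}
|U_j(z)-a_j|\lesssim2^{j-m}\quad\text{if }j<m,
\qquad
U_j(z)\lesssim2^{(m-j)\beta}\quad\text{if }j\ge m.
\end{equation}
For $|j-m|\le1$ this follows from $0\le U_j\le1$. Let $y\in K_j$. If
$j\le m-2$, then $|z|\le\frac12|y|$, and the mean value theorem gives
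\[
\bigl||z-y|^{-\beta}-|y|^{-\beta}\bigr|
\lesssim|z|\,|y|^{-\beta-1}\lesssim2^{j-m}|y|^{-\beta}.
\]
If $j\ge m+2$, then $|z-y|\ge r_{m+2}$, and hence
$|z-y|^{-\beta}\lesssim2^{(m-j)\beta}|y|^{-\beta}$. Integrating with respect
to $\nu_j$ and using $a_j\le1$ proves~\eqref{eq-two}.

Since $\la_j-\la_{j+1}=\eps\la_ja_j$, we have
$\la_m=1-\eps\sum_{j<m}\la_ja_j$. Therefore
\[
b(z)-\la_m=\eps\sum_{j<m}\la_j(a_j-U_j(z))-\eps\sum_{j\ge m}\la_jU_j(z).
\]
In the first sum $\la_j\le(\frac32)^{m-j}\la_m$, because
$1-\eps a_i\ge\frac23$ for all $i$. In the second sum $\la_j\le\la_m$. Thus
\eqref{eq-two} yields
\[
|b(z)-\la_m|\le C\eps\la_m\sum_{i\ge0}
\Bigl(\bigl(\tfrac34\bigr)^i+2^{-i\beta}\Bigr),
\]
which is at most $\frac12\la_m$ if $\eps$ is small enough.
\end{proof}

\begin{prop}\label{prop-decay}
Let $f\in C(F\cup\{\infty\})$ and $R>0$, and put
\[
\omega=\sup_{F_R}|f-f(0)|\quad\text{and}\quad
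M=\sup_{F\cup\{\infty\}}|f-f(0)|.
\]
Then, with $c=c(n,s)>0$,
\[
|P_Gf(z)-f(0)|\le\omega+5Me^{-cW(|z|,R)}
\quad\text{for }z\in G\text{ with }|z|\le R.
\]
In particular, \eqref{eq-decay-intro} holds.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-barrier}, we have $b>0$ in $G$, and
$b(z)\ge\frac12$ for $|z|>\frac12R$. So $f(0)+\omega+2Mb$ is an upper
function for $f$. Likewise, $-f(0)+\omega+2Mb$ is an upper function for
$-f$. Together with~\eqref{eq-comp}, this gives
\[
|P_Gf(z)-f(0)|\le\omega+2Mb(z)\le\omega+3M\la_m,
\]
where $m\ge0$ is such that $r_{m+1}<|z|\le r_m$. Finally, since
$a_j\ge\gamma_j$, Lemma~\ref{lem-sum} shows that
\[
\la_m\le\exp\biggl(-\eps\sum_{0\le j<m}\gamma_j\biggr)
\le e^{\eps}e^{-cW(|z|,R)},
\]
and $3e^\eps<5$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-equiv}]
Assume first that $W(0,1)=\infty$, so that $W(0,R)=\infty$ for all $R>0$.
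Letting $z\to0$ and then $R\to0$ in Proposition~\ref{prop-decay} shows that
$0$ is regular for~\eqref{eq-ext}. Since $\Om\subset G$, regularity
for~\eqref{eq-ext} implies regularity for~\eqref{eq-frac}. It remains to
prove that $0$ is not regular for~\eqref{eq-frac} if $W(0,1)<\infty$.

In this case, take $R=1$. Then $\sum_{j\ge0}\gamma_j<\infty$ by
Lemma~\ref{lem-sum}. We can therefore choose $g_j\in\D$ with $Ig_j\ge1$ on
$K_j$ such that
\[
\delta_j:=r_j^{-\beta}\int_{\R^n}g_j\,dx
\quad\text{satisfies}\quad\sum_{j\ge0}\delta_j<\infty.
\]
Let $0\le\chi_j\le1$ be smooth, with $\chi_j=0$ in $B_{r_{j+3}}$ and
$\chi_j=1$ outside $B_{r_{j+2}}$. The support of $(1-\chi_j)g_j$ has distance
at least $r_{j+2}$ from $K_j$, so its potential is at most $4^\beta\delta_j$
on $K_j$. Hence, if $N$ is large enough,
\[
I(\chi_jg_j)\ge\tfrac12\quad\text{on }K_j\quad\text{for all }j\ge N.
\]

Let $f(x)=\max\{1-|x|/r_N,0\}$ on $F$. Let $u$ be its Perron solution,
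extended by $u=f$ on $F$. For $m>N$, choose $h_m\in\D$ with $Ih_m\ge1$ on
$\clB_{r_m}$ and $\int h_m\,dx\lesssim r_m^\beta$, and put
\[
g=h_m+2\sum_{N\le j<m}\chi_jg_j\in\D.
\]
Then $Ig\ge1$ on $F_{r_N}$, and so $Ig\ge f$ on $F$. By
Lemma~\ref{lem-upper}\,(b), $u\le Ig$ in all of $\R^n$. As $\chi_jg_j$
vanishes in $B_{r_{j+3}}$, estimate~\eqref{eq-mean} shows that for every
$\rho>0$,
\[
\inf_{B_\rho}u\le\frac1{|B_\rho|}\int_{B_\rho}Ig\,dx
\le C\biggl(\Bigl(\frac{r_m}{\rho}\Bigr)^\beta+\sum_{j\ge N}\delta_j\biggr).
\]
The constant $C$ does not depend on $N$, so we may assume that
$C\sum_{j\ge N}\delta_j\le\frac12$. Letting $m\to\infty$ gives
$\inf_{B_\rho}u\le\frac12$ for all $\rho>0$. Since $u=f>\frac34$ on
$F\cap B_\rho$ for small $\rho$, we conclude that
\[
\liminf_{\Om\ni x\to0}u(x)\le\tfrac12<1=f(0).\qedhere
\]
\end{proof}

\begin{rem}
The extension to $\R^{n+1}$ served only to match the definition
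in~\cite{Bj}. For bounded $\Om$, Bj\"orn--Bj\"orn--Kim~\cite{BBK} define
Perron solutions directly in $\R^n$, and prove the analogue
of~\eqref{eq-comp}. The restrictions of $b$ and $Ig$ to $\R^n$ are bounded,
and are smooth in $\Om$, where $(-\Delta)^sb=0$ and $(-\Delta)^sIg\ge0$. Also
$b(0)=\lim_{m\to\infty}\la_m\ge0$. Hence $f(0)+\omega+2Mb$ and $Ig$ are upper
functions in their sense as well. The proof of Theorem~\ref{thm-main} thus
applies to that definition, without Lemma~\ref{lem-upper}.
\end{rem}

\end{document}
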